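\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\title{Explicit cocycles for the high-dimensional cohomology of the moduli space of curves with level structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{mainprime}{Theorem A$'$}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HH}{H}
\newcommand\RH{\widetilde{\HH}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
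\newcommand\cM{\mathcal{M}}

\begin{document}
\maketitle

\begin{abstract}
Fullarton and Putman gave a super-exponential lower bound for the rational cohomology of the level $\ell$ mapping class group in its virtual cohomological dimension. We give a short proof of their theorem by writing down cocycles and cycles in the arc complex whose pairing matrix is the identity. The argument works directly over $\Z/\ell$, and improves the bound whenever $\ell$ is composite.
\end{abstract}

\section{Introduction}

Write $\Mod_g$ for the mapping class group of a closed oriented surface $\Sigma_g$ of genus $g\geq 2$. Its rational cohomology is that of the moduli space $\cM_g$ of curves. For background, see \cite{FM}.

\paragraph{Level structures.}
Given $\ell\geq 2$, the action on $\HH_1(\Sigma_g;\Z/\ell)$ defines a surjection $\Mod_g\to\Sp_{2g}(\Z/\ell)$. Its kernel is the \emph{level $\ell$ subgroup} $\Mod_g(\ell)$, which corresponds to a finite cover $\cM_g(\ell)$ of $\cM_g$. In degrees that are small compared to $g$, Madsen--Weiss \cite{MW} computed the rational cohomology of $\Mod_g$, and Putman \cite{Putman} showed that passing to $\Mod_g(\ell)$ does not change it.

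\paragraph{Cohomological dimension.}
The two groups behave quite differently in their virtual cohomological dimension, which is $4g-5$ by Harer \cite{HarerDuality}. The rational cohomology of $\Mod_g$ vanishes in this degree \cite{CFP,MSS}. Fullarton--Putman \cite[Theorem A]{FP} proved that the rational cohomology of $\Mod_g(\ell)$ is very large there, and Brendle--Broaddus--Putman \cite{BBP} used their result to treat surfaces with punctures and boundary.

\paragraph{Main theorem.}
We give a direct proof of the following. The second inequality is the theorem of Fullarton--Putman.

\begin{maintheorem}\label{thm:main}
For all $g,\ell\geq 2$,
\[\dim_\Q \HH^{4g-5}(\Mod_g(\ell);\Q)\;\geq\; N_g(\ell):=\frac1g\,\ell^{2g-1}\,|\Sp_{2g-2}(\Z/\ell)|.\]
In particular, for every prime $p$ dividing $\ell$,
\[\dim_\Q \HH^{4g-5}(\Mod_g(\ell);\Q)\;\geq\; N_g(p)=\frac{|\Sp_{2g}(\F_p)|}{g(p^{2g}-1)}.\]
\end{maintheorem}

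The second inequality follows from the first because $\Sp_{2g-2}(\Z/\ell)$ surjects onto $\Sp_{2g-2}(\F_p)$.

\begin{remark}
We have $N_g(\ell)>N_g(p)$ unless $\ell=p$. For instance, $N_g(p^r)=p^{(r-1)g(2g-1)}N_g(p)$. Fullarton--Putman anticipated an improvement of this kind, and suggested seeking it in an analogue of the Tits building over $\Z/\ell$.
\end{remark}

\begin{remark}
The first values are $N_2(2)=24$, $N_2(3)=324$ and $N_3(2)=7680$. The table of examples in the November 2017 version of \cite{FP} disagrees with the formula in their theorem: its entries result from dividing by $p$ instead of $g$.
\end{remark}

\paragraph{Application to algebraic geometry.}
As in \cite{FP}, where the deduction is credited to Looijenga, Theorem \ref{thm:main} shows that $\cM_g$ has coherent cohomological dimension at least $g-2$. Indeed, $\cM_g(3)$ is smooth of dimension $3g-3$ and has cohomology in degree $4g-5$. The Hodge--de Rham spectral sequence therefore gives $\HH^j(\cM_g(3);\Omega^q)\neq0$ for some $q$ and some $j\geq g-2$, and one pushes $\Omega^q$ forward along the finite map to $\cM_g$.

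\paragraph{Proof outline for Theorem \ref{thm:main}.}
The proof has three steps.
\begin{enumerate}
\item By Harer's work, it suffices to find many independent $\Mod_g(\ell)$-invariant functionals on a relative homology group of the arc complex.
\item A symplectic basis of $\HH_1(\Sigma_g;\Z/\ell)$ assigns to each arc a \emph{height} between $0$ and $2g$. The sign of the sequence of heights is a cochain, and an alternating sum of $2^{g-1}$ such cochains is a cocycle.
\item A symplectic basis also determines a chain of $2g$ arcs. On a suitable set of $N_g(\ell)$ bases, the cocycles and the chains are dual to each other.
\end{enumerate}

\paragraph{Relation to earlier work.}
The proof in \cite{FP} maps the homology of the curve complex onto a quotient of the Steinberg module of $\SL_{2g}(\F_p)$. It then finds the dimension of that quotient by decomposing the Steinberg module over the poset of symplectic splittings and solving a recurrence with generating functions. We need no buildings, surjectivity statement, decomposition or recurrence. Accordingly, we do not recover that decomposition, which is of independent interest.

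Several of our ingredients do come from \cite{FP}: the first step above, the idea of recording the homology classes of the arcs, and the observation that separating arcs are what obstructs the cocycle condition. For $\ell$ prime, our cochain $\phi_e$ is, up to sign, the coefficient of one chamber in the apartment class they attach to a simplex. Chains of arcs come from Broaddus \cite{Broaddus}. They are used to prove surjectivity in \cite{FP}, where our vector $c_0$ also appears, up to sign. Our alternating sum is the expansion of an iterated Lie bracket. Its cancellation is an instance of Ree's theorem that Lie polynomials are orthogonal to shuffles \cite{Ree}, and the last step of the proof imitates the usual basis of the multilinear part of a free Lie algebra \cite{Reutenauer}. The use of brackets was suggested by the product and coproduct on Steinberg modules, for which see \cite{MPP} and its references. We use none of these results, and prove what we need directly.

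\paragraph{Outline.}
The three steps occupy \S\ref{sec:duality}, \S\ref{sec:cocycles} and \S\ref{sec:bounds}. The integers $g,\ell\geq2$ are fixed throughout.

\section{Duality and the arc complex}\label{sec:duality}

This section reduces Theorem \ref{thm:main} to a statement about simplicial cochains.

\paragraph{Arcs.}
Choose a point $*\in\Sigma_g$. Let $\Mod_{g,*}$ be the mapping class group of $(\Sigma_g,*)$, and let $\Gamma$ be the preimage of $\Mod_g(\ell)$ under the surjection $\Mod_{g,*}\to\Mod_g$. An \emph{arc} is an isotopy class of unoriented simple loops based at $*$ that do not bound a disc. The simplices of the \emph{arc complex} $\cA$ are the sets of distinct arcs that can be drawn so as to meet only at $*$. A simplex \emph{fills} if its complement in $\Sigma_g$ is a union of discs. The simplices that do not fill form a subcomplex $\cA_\infty$.

The complement of a simplex with $m$ arcs has Euler characteristic $m+1-2g$. Hence no simplex with fewer than $2g$ arcs fills, and a simplex with exactly $2g$ arcs fills if its complement is connected.

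\paragraph{Duality.}
Let $\cC_g$ be the curve complex of $\Sigma_g$. Beyond standard facts about surfaces and symplectic groups, the only input to our proof is the following theorem, which is also the starting point of \cite{FP}. See \cite[\S\S1--3]{Broaddus} for an exposition. A subscript denotes coinvariants.

\begin{theorem}[Harer]\label{thm:harer}
The following hold.
\begin{enumerate}
\item The group $\Mod_g$ is a virtual duality group of dimension $4g-5$ with dualizing module $\RH_{2g-2}(\cC_g;\Z)$. Thus $\HH^{4g-5}(G;\Q)\cong\RH_{2g-2}(\cC_g;\Q)_G$ for every finite-index subgroup $G$ of $\Mod_g$ \textup{\cite[Theorem 4.1]{HarerDuality}}.
\item The complex $\cA$ is contractible \textup{\cite[Theorem 1.5]{HarerStability}}.
\item There is a homotopy equivalence $\cA_\infty\simeq\cC_g$ that is $\Mod_{g,*}$-equivariant on homology \textup{\cite[Theorem 3.4 and Lemma 3.6]{HarerDuality}}.
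\end{enumerate}
\end{theorem}

Together with the long exact sequence of the pair $(\cA,\cA_\infty)$, this gives
\begin{equation}\label{eq:duality}
\HH^{4g-5}(\Mod_g(\ell);\Q)\cong\HH_{2g-1}(\cA,\cA_\infty;\Q)_\Gamma.
\end{equation}
Since $\cA_\infty$ contains the $(2g-2)$-skeleton of $\cA$, each oriented $(2g-1)$-simplex is a relative cycle, and so defines an element of the right-hand side. Each $\Gamma$-invariant relative $(2g-1)$-cocycle defines a linear functional on it. Theorem \ref{thm:main} therefore follows from the next statement.

\begin{mainprime}
There are $\Gamma$-invariant $(2g-1)$-cocycles $\Phi_e$ on $(\cA,\cA_\infty)$ and oriented $(2g-1)$-simplices $\sigma_e$ of $\cA$, indexed by a set $E$ of size $N_g(\ell)$, such that $\Phi_e(\sigma_f)=\delta_{ef}$ for all $e,f\in E$.
\end{mainprime}

\section{Constructing the cocycles}\label{sec:cocycles}

In this section we attach a cocycle to every symplectic basis of $H:=\HH_1(\Sigma_g;\Z/\ell)$. Let $\omega$ be the intersection form on $H$. A \emph{symplectic basis} is an ordered basis $e=(a_1,b_1,\dots,a_g,b_g)$ with $\omega(a_i,b_j)=\delta_{ij}$ and $\omega(a_i,a_j)=\omega(b_i,b_j)=0$. Its \emph{planes} are the submodules $P_i=\langle a_i,b_i\rangle$.

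\paragraph{Heights.}
The \emph{$e$-height} of a nonzero $x\in H$ is the position, from $1$ to $2g$, of its last nonzero coordinate in the basis $e$. The zero vector has height $0$. An arc has a class in $H$ that is defined up to sign, so it has a well-defined height. For an oriented simplex $\sigma=(\alpha_1,\dots,\alpha_{2g})$ whose arcs have $e$-heights $h_1,\dots,h_{2g}$, put
\[\phi_e(\sigma)=\begin{cases}\operatorname{sign}(h_1,\dots,h_{2g})&\text{if $(h_1,\dots,h_{2g})$ is a permutation of $(1,\dots,2g)$,}\\ 0&\text{otherwise.}\end{cases}\]
This is alternating in the arcs, so it defines a $(2g-1)$-cochain on $\cA$. It is $\Gamma$-invariant because $\Gamma$ acts trivially on $H$.

\begin{lemma}\label{lem:fills}
If $\phi_e(\sigma)\neq0$, then $\sigma$ fills and the classes of its arcs form a basis of $H$.
\end{lemma}
\begin{proof}
If the complement of $\sigma$ were disconnected, the boundary of one component would give a nontrivial relation among these classes with coefficients in $\{0,\pm1\}$. Vectors of distinct positive heights satisfy no such relation. So the complement is connected, and $\sigma$ fills. Its $2g$ arcs then generate $H\cong(\Z/\ell)^{2g}$, and hence form a basis.
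\end{proof}

\paragraph{The alternating sum.}
For $J\subset\{2,\dots,g\}$, let $e_J$ be the symplectic basis obtained from $e$ by listing the pairs $(a_i,b_i)$ in the following order: first the indices in $J$ in decreasing order, then the index $1$, then the remaining indices in increasing order. Thus $e_\emptyset=e$. Define
\[\Phi_e=\sum_{J\subset\{2,\dots,g\}}(-1)^{|J|}\,\phi_{e_J}.\]
The orders and signs are those in the expansion of $[\cdots[[X_1,X_2],X_3],\dots,X_g]$. For $g=3$ they are $123-213-312+321$.

\begin{lemma}\label{lem:split}
Let $H=U\oplus W$, with $U$ and $W$ nonzero and orthogonal. If the class of every arc of a $(2g-1)$-simplex $\sigma$ lies in $U\cup W$, then $\Phi_e(\sigma)=0$.
\end{lemma}
\begin{proof}
We may assume that $\phi_{e_J}(\sigma)\neq0$ for some $J$. There are two steps.

\medskip\noindent\textbf{Step 1.} \emph{Each plane of $e$ lies in $U$ or in $W$.}

\smallskip
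The bases $e$ and $e_J$ have the same planes, so in this step we may suppose that $J=\emptyset$. Let $x_k$ be the class of the arc of height $k$. By Lemma \ref{lem:fills}, the triangular matrix expressing the $x_k$ in the basis $e$ is invertible, so its diagonal entries are units. The $P_i$-components $y$ and $z$ of $x_{2i-1}$ and $x_{2i}$ therefore span $P_i$, and $\omega(y,z)\neq0$.

Assume inductively that each of $P_1,\dots,P_{i-1}$ lies in $U$ or in $W$. By orthogonality, a vector of $U$ has zero component in any plane contained in $W$, and vice versa. Subtracting from a vector of $U\cup W$ its components in $P_1,\dots,P_{i-1}$ thus leaves it in $U\cup W$. Hence $y,z\in U\cup W$. As $\omega(y,z)\neq0$, they lie in the same summand, and so does $P_i$.

\medskip\noindent\textbf{Step 2.} \emph{The terms of $\Phi_e(\sigma)$ cancel in pairs.}

\smallskip
Say $P_1\subset U$. Since $U\neq H$, there is a least $k$ with $P_k\subset W$. Let $J\subset\{2,\dots,g\}$ be any subset not containing $k$. In $e_J$, the planes $P_1,\dots,P_{k-1}$ form a consecutive block, followed immediately by $P_k$. Moving $P_k$ to the front of this block gives $e_{J\cup\{k\}}$.

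Vectors in $U$ have no component in $P_k$, and vectors in $W$ have no component in the block. So for a nonzero vector of $U\cup W$, the move does not change which basis vector carries its last nonzero coordinate. The heights of the arcs of $\sigma$ are therefore relabelled by the permutation relating the two bases. This permutation moves two basis vectors past a block, so it is even. Thus $\phi_{e_J}(\sigma)=\phi_{e_{J\cup\{k\}}}(\sigma)$, and these two terms occur in $\Phi_e(\sigma)$ with opposite signs.
\end{proof}

\begin{proposition}\label{prop:cocycle}
For every symplectic basis $e$, the cochain $\Phi_e$ is a $\Gamma$-invariant cocycle on $(\cA,\cA_\infty)$.
\end{proposition}
\begin{proof}
It is $\Gamma$-invariant, and it vanishes on $\cA_\infty$ by Lemma \ref{lem:fills}. It remains to show that $\Phi_e(\partial\tau)=0$ for each $2g$-simplex $\tau$.

Suppose first that all arcs of $\tau$ are nonzero in $H$. Then $e_J$-height is a simplicial map from $\tau$ to the $(2g-1)$-simplex with vertices $1,\dots,2g$. On the faces of $\tau$, the cochain $\phi_{e_J}$ is pulled back from a top-dimensional cochain on that simplex. Hence $\phi_{e_J}(\partial\tau)=0$ for every $J$.

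Now suppose that some arc $\alpha$ of $\tau$ is zero in $H$. Every face containing $\alpha$ has an arc of height $0$, so it contributes nothing. A nonseparating loop is primitive in integral homology, so $\alpha$ separates $\Sigma_g$. Both sides have positive genus, and their homology gives an orthogonal splitting $H=U\oplus W$ with $U,W\neq0$. Each remaining arc lies on one side of $\alpha$, so $\Phi_e$ vanishes on the face opposite $\alpha$ by Lemma \ref{lem:split}.
\end{proof}

\section{Bounds}\label{sec:bounds}

We now construct the simplices $\sigma_e$ and prove Theorem A$'$.

\paragraph{Chains.}
For a symplectic basis $e=(a_1,b_1,\dots,a_g,b_g)$, set $a_0=0$ and define vectors $c_k=c_k(e)$ for $0\leq k\leq 2g$ by
\[c_0=-(b_1+\dots+b_g),\qquad c_{2i-1}=a_i-a_{i-1},\qquad c_{2i}=b_i\qquad(1\leq i\leq g).\]
For $0\leq j<k\leq 2g$, these satisfy
\begin{equation}\label{eq:chain}
\omega(c_j,c_k)=\begin{cases}1&\text{if $k=j+1$,}\\0&\text{if $k>j+1$.}\end{cases}
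\end{equation}
For $k\geq1$, the vector $c_k$ has $e$-height $k$, and $c_1,\dots,c_k$ span the vectors of $e$-height at most $k$. The basis $e$ is recovered by the formulas
\begin{equation}\label{eq:recover}
a_i=c_1+c_3+\dots+c_{2i-1},\qquad b_i=c_{2i}.
\end{equation}
Conversely, if $c_1,\dots,c_{2g}$ are any vectors satisfying \eqref{eq:chain}, then \eqref{eq:recover} defines a symplectic basis.

\begin{lemma}\label{lem:realize}
For every symplectic basis $e$, there is a simplex $\sigma_e=(\alpha_1,\dots,\alpha_{2g})$ of $\cA$ in which $\alpha_k$ has class $\pm c_k(e)$.
\end{lemma}
\begin{proof}
The group $\Mod_{g,*}$ acts transitively on symplectic bases of $H$, so one example suffices. Take a standard chain of simple closed curves $\gamma_1,\dots,\gamma_{2g}$, in which consecutive curves cross once and all other pairs are disjoint. Orient them so that their classes satisfy \eqref{eq:chain}. For $1<k<2g$, choose a segment of $\gamma_k$ joining its two crossing points. The union of these segments is an embedded path. Collapse it to a point, which we take to be $*$. The curves become simple loops meeting only at $*$, and their classes are $c_1(e),\dots,c_{2g}(e)$ for the basis $e$ given by \eqref{eq:recover}. Since these classes form a basis of $H$, the loops are essential and pairwise non-isotopic.
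\end{proof}

Fix such a simplex $\sigma_e$ for each $e$. The next lemma is the reason for introducing $c_0$.

\begin{lemma}\label{lem:pairing}
If $e$ and $f$ are symplectic bases with $c_0(e)=c_0(f)$, then $\phi_e(\sigma_f)=\delta_{ef}$.
\end{lemma}
\begin{proof}
Clearly $\phi_e(\sigma_e)=1$. Assume that $\phi_e(\sigma_f)\neq0$, and write $c_k=c_k(e)$ and $d_k=c_k(f)$. All heights below are $e$-heights. We will use the following fact.
\begin{quote}
$(\dagger)$\quad A vector $x$ of height at most $k$ that is orthogonal to $c_0,\dots,c_{k-1}$ is zero.
\end{quote}
To see this, write $x=t_1c_1+\dots+t_kc_k$. If $t_j$ were the first nonzero coefficient, then \eqref{eq:chain} would give $\omega(c_{j-1},x)=t_j\neq0$.

We show by induction that $d_k=c_k$, the case $k=0$ being the hypothesis. Let $k\geq1$, and suppose that $d_j=c_j$ for all $j<k$. Since $\phi_e(\sigma_f)\neq0$, some $d_m$ with $m\geq1$ has height $k$. We have $m\geq k$, because $d_1,\dots,d_{k-1}$ have smaller height. If $m>k$, then \eqref{eq:chain} for $f$ says that $d_m$ is orthogonal to $c_0,\dots,c_{k-1}$, contradicting $(\dagger)$. So $m=k$. Now $d_k-c_k$ has height at most $k$, and by \eqref{eq:chain} for $e$ and $f$ it is orthogonal to $c_0,\dots,c_{k-1}$. It vanishes by $(\dagger)$. This completes the induction, and \eqref{eq:recover} gives $e=f$.
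\end{proof}

\paragraph{Putting the pieces together.}
It remains to choose the index set.

\begin{proof}[Proof of Theorem A$'$]
Fix a vector $v$ that equals $c_0(e)$ for some $e$, and let $B$ be the set of all symplectic bases $e$ with $c_0(e)=v$. The group $\Sp_{2g}(\Z/\ell)$ acts simply transitively on symplectic bases, and $c_0$ is equivariant. So $|B|$ is the order of the stabilizer of $v$. The vector $v$ is primitive, and this order is also the number of symplectic bases whose first vector is $v$. Such a basis consists of one of the $\ell^{2g-1}$ vectors $w$ with $\omega(v,w)=1$, together with a symplectic basis of $\langle v,w\rangle^\perp$. Therefore
\[|B|=\ell^{2g-1}\,|\Sp_{2g-2}(\Z/\ell)|.\]

Choose a total order on the finite set $H$. Let $E\subset B$ consist of the bases in which $a_1$ is the least of $a_1,\dots,a_g$. Permuting the pairs $(a_i,b_i)$ does not change $c_0$, so it preserves $B$. Hence $|E|=|B|/g=N_g(\ell)$.

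Let $e,f\in E$. Each $e_J$ lies in $B$. If $J\neq\emptyset$, then $e_J$ does not begin with the pair $(a_1,b_1)$ of $e$, so $e_J\notin E$ and in particular $e_J\neq f$. Lemma \ref{lem:pairing} now gives
\[\Phi_e(\sigma_f)=\sum_{J}(-1)^{|J|}\,\delta_{e_J,f}=\delta_{ef}.\]
By Proposition \ref{prop:cocycle}, the $\Phi_e$ are $\Gamma$-invariant relative cocycles. This proves Theorem A$'$, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
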